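\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\bm{\varepsilon}}
\newcommand{\cind}{\overset{d}{\longrightarrow}}
\newcommand{\CI}{\mathrel{\perp\mkern-10mu\perp}}

\title{\textbf{Existence and Markov structure of tail graphical models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a graphical model, conditioned on an extreme component, has a weak limit under a single affine normalization, and when that limit keeps the graph. Existing general theorems assume that global norming functions exist and are compatible with those of the cliques. We construct them instead, for models whose clique normings are \emph{tame}, that is, definable in an o-minimal structure. On every decomposable graph, cliques with absolutely continuous limits and with normings built from powers and logarithms produce a limit, however much their scales differ. For general tame models we give a necessary and sufficient condition involving only the univariate margins. Conditional independence may be lost in the limit, but a joint normalization of the separator restores it. On block graphs, arbitrary tame normings give a Box--Cox transform of a linear Markov field. Counterexamples identify the graphs on which existence, and those on which inheritance of the Markov property, are automatic.
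\end{abstract}

\section{Introduction}
A flood at one gauge of a river network, or a large loss at one bank, raises the question of what happens in the rest of the system. Some variables become as extreme as the first, others grow more slowly, and their fluctuations can have very different sizes. Graphical models allow such behaviour to be specified one clique at a time. To extrapolate with them, one has to know that the local descriptions combine into a limit law for the whole vector.

For asymptotically dependent variables this was shown for Markov chains by \citet{smith}, for trees by \citet{segers} and for block graphs by \citet{as}; see \citet{eh} for the related extremal graphical models. Asymptotic independence calls for the affine normings of \citet{ht} and \citet{hr}. In that setting \citet{pstb} and \citet{pct} treated Markov chains of first and higher order. \citet{cp}, henceforth CP, treated decomposable graphs and called the limit a \emph{tail graphical model}. More recently, \citet{pw} derived recurrences for the norming exponents on block graphs. They work with gauge functions, and take convergence of the joint conditional law as an assumption. \citet{fel} fit models in which the limit is taken to inherit the graph.

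The general theorems for affine normings share a hypothesis, which is Assumption $A_2(i)$ in CP. It asks for norming functions of the conditioning variable at every vertex, whose compositions with the clique normings converge to continuous update functions with positive scale. It thus presupposes much of the conclusion. CP observe that it already fails when a Gaussian clique is followed by a H\"usler--Reiss clique. For such cases they prove, on block graphs, that the clique residuals converge to independent vectors, the \emph{tail noise}. Whether the vector itself has a limit is left open.

We replace this hypothesis by conditions on the individual cliques. The main one, tameness, holds for any formula involving algebraic operations, exponentials, logarithms and the normal distribution function. Theorem~\ref{thm:exist} characterizes the existence of the limit on any decomposable graph, and shows that it is automatic for normings built from powers and logarithms. Theorem~\ref{thm:markov} gives the Markov structure of the limit, and extends to graphs that are not decomposable. Theorem~\ref{thm:block} gives the normings and the limit in closed form on block graphs.

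The statement one would like is that local limits always produce a global limit with the same graph. Theorem~\ref{thm:sharp} disproves it and locates the failure. Among decomposable graphs, existence is automatic for general tame normings exactly on block graphs. Among all connected graphs, limits with continuous margins always inherit the graph exactly when deleting the conditioning vertex leaves a disjoint union of block graphs. Without tameness, existence fails on a path with three vertices.

Section~\ref{sec:back} collects background, Section~\ref{sec:main} states the results and Section~\ref{sec:ex} gives examples. Proofs are in Appendices~\ref{app:proofs} and~\ref{app:ex}.

\subsection{Some notation}
We fix a finite set $V$ and a vertex $v\in V$, and put $V'=V\setminus\{v\}$. For $A\subseteq V$ we write $\bm x_A=(x_j:j\in A)$. Arithmetic on vectors is componentwise. The graph $\HH-v$ is obtained from $\HH$ by deleting $v$. Unless another measure is named, ``null'', ``a.e.'' and ``absolutely continuous'' refer to Lebesgue measure. The standard normal distribution function is $\Phi$.

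\section{Background}\label{sec:back}
\subsection{Decomposable graphical models}
A vector $\bm X=(X_j:j\in V)$ is \emph{Markov} relative to a graph if $\bm X_A\CI\bm X_B\mid\bm X_S$ whenever $S$ separates $A$ from $B$. Let $\GG$ be connected and decomposable. Its maximal cliques can be ordered as $C_1,\dots,C_N$ so that $v\in C_1$ and, for $i\ge2$, the separator $S_i=C_i\cap\bigcup_{k<i}C_k$ lies in a single earlier clique. Put $S_1=\{v\}$ and $R_i=C_i\setminus S_i$. Then $\bm X$ is Markov relative to $\GG$ if and only if each $\bm X_{R_i}$ is conditionally independent of the earlier variables given $\bm X_{S_i}$ \citep{dl,laur}.

We take $\bm X$ to be such a vector, with positive components, and fix kernels $\pi_i(\bm x,\cdot)$ for the law of $\bm X_{R_i}$ given $\bm X_{S_i}=\bm x$. Composing them from $X_v=t$ defines $\PP_t$, the law of $\bm X$ given $X_v=t$.

We call $\GG$ a \emph{block graph} if all $S_i$ are singletons. A \emph{block forest} is a disjoint union of block graphs or, equivalently, a graph in which the vertices of every cycle are pairwise adjacent.

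\subsection{Conditional extreme value theory}
The following standardization is in force throughout.
\begin{description}
\item[Assumption $A_0$.] \emph{Each $X_j$ is unit exponential.}
\end{description}
We say that $\bm X$ has the \emph{tail limit} $\bm Z$ if there are measurable $\bm a^{(v)}$ and $\bm b^{(v)}>\bm0$ such that, under $\PP_t$,
\begin{equation}\label{eq:limit}
\frac{\bm X_{V'}-\bm a^{(v)}(t)}{\bm b^{(v)}(t)}\cind\bm Z,\qquad t\to\infty,
\end{equation}
where $\bm Z$ takes values in $\RR^{V'}$ and has non-degenerate margins. By convergence of types, $\bm Z$ is unique up to increasing affine maps of its coordinates. Dominated convergence turns \eqref{eq:limit} into the form used by CP,
\begin{equation}\label{eq:thr}
\left(X_v-t,\ \frac{\bm X_{V'}-\bm a^{(v)}(X_v)}{\bm b^{(v)}(X_v)}\right)\ \Big|\ \{X_v>t\}\cind(E,\bm Z),
\end{equation}
with $E$ unit exponential and independent of $\bm Z$. Questions of existence have to be posed for \eqref{eq:limit}, because oscillating normings such as $x^2(1+\sin x^2)$ and $x^2$ make \eqref{eq:thr} true for every model.

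We often use the extended continuous mapping theorem \citep[Theorem 4.27]{kall}. It says that $f_n(\xi_n)\cind f(\xi)$ if $\xi_n\cind\xi$ and if $f_n(u_n)\to f(u)$ whenever $u_n\to u$, for all $u$ in a set that contains $\xi$ almost surely.

\subsection{Tame functions}
An \emph{o-minimal structure} is a collection of subsets of the spaces $\RR^n$ that contains the semialgebraic sets, is closed under Boolean operations, products and projections, and whose subsets of $\RR$ are finite unions of points and intervals. We fix one that contains the graph of $\exp$ and the antiderivatives of its continuous functions of one variable \citep{wilkie,speiss}. Its sets, and the functions with graphs in it, are called \emph{tame}.

Anything defined from tame objects by a formula with finitely many quantifiers over real variables is tame. This includes compositions, inverses, derivatives and pointwise limits. In particular $\Phi$ and $\Phi^{-1}$ are tame. The following facts hold in every o-minimal structure \citep[Chapters 3, 4, 6 and 7]{vdd}.
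\begin{enumerate}
\item[(O1)] A tame function of one variable is eventually $C^2$ and monotone, so it has a limit in $[-\infty,\infty]$.
\item[(O2)] Finitely many tame sets and functions admit a finite decomposition into $C^1$ cells that partitions the sets, and on whose cells the functions are $C^1$. Consequently a tame set has finitely many connected components and a null boundary, and it is null if and only if its interior is empty. The finite members of a tame family have bounded cardinality, and tame maps do not increase dimension.
\item[(O3)] A tame family of non-empty sets has a tame selection. A tame equivalence relation has a tame set of representatives.
\end{enumerate}
We also use the structure $\mathcal P$ generated by the real powers and the restrictions of analytic functions to compact boxes. It is o-minimal, and each of its functions of one variable is eventually bounded by a polynomial \citep{miller}.

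A function is \emph{power--logarithmic} if it is a finite composition of semialgebraic functions, real powers and $\log$, the last two being set to $0$ on $(-\infty,0]$. Such functions are tame. They include the normings $\alpha x$ and $x^\beta$ of \citet{ht}, with any logarithmic corrections, and the Gaussian and H\"usler--Reiss normings of CP for separators of any size.

\section{Extremes of tame graphical models}\label{sec:main}
\subsection{Existence of the tail limit}
A \emph{representation} of $\pi_i$ consists of a measurable map $\bm h_i:\RR^{S_i}\times\RR^{m_i}\to\RR^{R_i}$ and a kernel $\kappa_i$ such that $\pi_i(\bm x,\cdot)$ is the image of $\kappa_i(\bm x,\cdot)$ under $\bm h_i(\bm x,\cdot)$. It is \emph{affine} if
\[
\bm h_i(\bm x,\bm u)=\big(a_j(\bm x)+b_j(\bm x)u_j:j\in R_i\big),\qquad b_j>0.
\]
In that case $\kappa_i$ is the usual normalized kernel.
\begin{description}
\item[Assumption $L$.] \emph{Each $\pi_i$ has a representation for which $\kappa_i(\bm X_{S_i},\cdot)$ converges weakly to a fixed distribution $G_i$, in $\PP_t$-probability as $t\to\infty$.}
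\end{description}
This assumption does not mention global normings. It holds with no approximation at all if $\bm h_i$ is an exact simulation rule, for then $\kappa_i=G_i$.

Put $m=\sum_i m_i$ and $G=G_1\otimes\dots\otimes G_N$, and let $\eps=(\eps_1,\dots,\eps_N)$ have law $G$. For $\bm u=(\bm u_1,\dots,\bm u_N)\in\RR^m$ define recursively
\[
F_v(t,\bm u)=t,\qquad \bm F_{R_i}(t,\bm u)=\bm h_i\{\bm F_{S_i}(t,\bm u),\bm u_i\}.
\]
Drawing $\eps^t_i$ from $\kappa_i(\bm X_{S_i},\cdot)$ at step $i$ realizes $\PP_t$ as the law of $\bm F(t,\eps^t)$.

\begin{proposition}\label{prop:noise}
Under Assumption $L$, $\eps^t\cind\eps$. If the convergence in Assumption $L$ is in total variation, then so is this convergence.
\end{proposition}

\begin{remark}
Both theorems of CP follow. Their Assumption $B_1$ makes every separator tend to infinity in probability, which gives Assumption $L$ and their Theorem~2. Under their Assumptions $A_1$ and $A_2$, suppose that the normalized vector converges on the first $i-1$ cliques. Tightness and $A_2(ii)$ give Assumption $L$ for clique $i$. Then $A_2(i)$ is the hypothesis of the extended continuous mapping theorem for that clique, and induction gives their Theorem~1.
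\end{remark}

The next assumption takes the place of $A_2(i)$.
\begin{description}
\item[Assumption $T$.] \emph{The maps $\bm h_i$ are tame, the $G_i$ are absolutely continuous, and $F_j(t,\eps)$ has no atoms for $j\in V'$ and large $t$.}
\end{description}
For affine representations the last condition follows from the second, since $\bm F_{V'}(t,\eps)$ is then absolutely continuous.

\begin{theorem}\label{thm:exist}
Let $\GG$ be connected and decomposable, and let Assumptions $L$ and $T$ hold.
\begin{enumerate}
\item[$(i)$] Let $H_{t,j}$ be the distribution function of $X_j$ under $\PP_t$. Then $(H_{t,j}(X_j):j\in V')$ converges in distribution under $\PP_t$ to a vector with uniform margins.
\item[$(ii)$] The tail limit exists if and only if each single $X_j$, $j\in V'$, can be affinely normalized to have a non-degenerate limit law along some sequence $t_n\to\infty$. In that case there are points $\bm u',\bm u''\in\RR^m$, depending on $j$, for which \eqref{eq:limit} and \eqref{eq:thr} hold with
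\[
a_j^{(v)}(t)=F_j(t,\bm u'),\qquad b_j^{(v)}(t)=F_j(t,\bm u'')-F_j(t,\bm u'),\qquad
Z_j=\lim_{t\to\infty}\frac{F_j(t,\eps)-a^{(v)}_j(t)}{b^{(v)}_j(t)}.
\]
\item[$(iii)$] The tail limit exists whenever the $\bm h_i$ are power--logarithmic. It also exists if the $\pi_i$ have second representations, affine and power--logarithmic, whose kernels $\tilde\kappa_i(\bm X_{S_i},\cdot)$ converge in distribution, along one sequence $t_n\to\infty$, to random probability measures that are almost surely absolutely continuous.
\end{enumerate}
\end{theorem}

By compactness, the second condition in $(iii)$ holds for an affine representation if $(a_j-\tilde a_j)/\tilde b_j$ and $\log(b_j/\tilde b_j)$ are bounded for some power--logarithmic $\tilde a_j$ and $\tilde b_j>0$. This admits the logistic norming $a_j(\bm x)=-\alpha\log\sum_s e^{-x_s/\alpha}$, $b_j=1$, with $\tilde a_j(\bm x)=\min_s x_s$.

\subsection{Markov structure of the tail limit}
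In the next result $\HH=\GG$. If the convergence in Assumption $L$ is in total variation, $\HH$ may instead be any graph, decomposable or not, relative to which $\bm X$ is Markov. One can then take for $\GG$ a decomposable graph containing $\HH$. A map of $\RR^k$ into itself is \emph{triangular} if its $r$th coordinate depends only on the first $r$ arguments and is strictly increasing in the $r$th.

\begin{theorem}\label{thm:markov}
Let Assumptions $L$ and $T$ hold, and let the tail limit $\bm Z$ exist. Let $S$ separate $A$ from $B$ in $\HH-v$.
\begin{enumerate}
\item[$(i)$] If $S$ is empty or $\bm Z_S$ is absolutely continuous, then $\bm Z_A\CI\bm Z_B\mid\bm Z_S$.
\item[$(ii)$] Suppose that $\bm F_S(t,\eps)$ is absolutely continuous for large $t$, as it always is for affine representations. Then there is a tame family of triangular maps $\bm N_t$ of $\RR^S$ such that $\bm N_t(\bm X_S)$ converges, jointly with \eqref{eq:limit}, to an absolutely continuous vector $\bm W_S$. Moreover, $\bm Z_S$ is a function of $\bm W_S$ and
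\[
\bm Z_A\CI\bm Z_B\mid\bm W_S .
\]
\item[$(iii)$] If $\HH-v$ is a block forest and the margins of $\bm Z$ have no atoms, then $\bm Z$ is Markov relative to $\HH-v$.
\end{enumerate}
\end{theorem}

Thus the graph can be lost only because componentwise normalization collapses a separator onto a set of lower dimension. Section~\ref{sec:vine} gives an example.

\subsection{Tail graphical models for block graphs}
On a block graph we need neither absolute continuity nor any restriction beyond tameness on the form of the normings. For $j\in R_i$, write $s=s(j)$ for the vertex in $S_i$.
\begin{description}
\item[Assumption $B$.] \emph{Each $\pi_i$ has a tame affine representation for which $\kappa_i(x,\cdot)$ converges weakly, as $x\to\infty$, to the law $G_i$ of a vector $(\varepsilon_j:j\in R_i)$ with non-degenerate margins. Also $a_j(x)+b_j(x)z\to\infty$ for all $z$ in an open set that contains $\varepsilon_j$ almost surely.}
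\end{description}
Assumption $B_1$ of CP asks for this divergence for all real $z$, which excludes pure scale normings. Let $c_j=\lim_{x\to\infty}a_j(x)/b_j(x)$. For large $y$ set
\[
(\mu_j(y),\ \sigma_j(y),\ \eta_j)=
\begin{cases}
\big(\log a_j(e^y),\ b_j(e^y)/a_j(e^y),\ \varepsilon_j\big),&c_j=\infty,\\
\big(\log b_j(e^y),\ 1,\ \log(c_j+\varepsilon_j)\big),&c_j<\infty.
\end{cases}
\]
Starting from $\ell_v(t)=\log t$ and $w_v(t)=0$, define
\begin{equation}\label{eq:rec}
\ell_j=\mu_j(\ell_s),\qquad w_j=\mu_j'(\ell_s)\,w_s+\sigma_j(\ell_s).
\end{equation}

\begin{theorem}\label{thm:block}
Let $\GG$ be a connected block graph and let Assumption $B$ hold. Then the limits $\lambda_j=\lim\mu_j'(\ell_s)w_s/w_j\in[0,1]$ and $\tau_j=\lim w_j\in[0,\infty)$ exist as $t\to\infty$. Convergences \eqref{eq:limit} and \eqref{eq:thr} hold with $a_j^{(v)}=e^{\ell_j}$, $b_j^{(v)}=w_je^{\ell_j}$ and
\[
Z_j=\frac{e^{\tau_jM_j}-1}{\tau_j},\qquad M_j=\lambda_jM_{s}+(1-\lambda_j)\eta_j,\qquad M_v=0.
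\]
Here $Z_j=M_j$ if $\tau_j=0$, and the vectors $\bm\eta_{R_i}$ are independent. In particular, $\bm Z$ is Markov relative to $\GG-v$.
\end{theorem}

\subsection{Optimality}
\begin{theorem}\label{thm:sharp}
There are models satisfying Assumption $A_0$ with the following properties.
\begin{enumerate}
\item[$(i)$] Let $\GG$ be any connected decomposable graph that is not a block graph, and let $v$ be any vertex. There is a model on $\GG$ that satisfies Assumptions $L$ and $T$ and has no tail limit. Its representations are affine, with $b_j=1$, with $a_j(\bm x)\to\infty$ as $\min\bm x\to\infty$, and with $\kappa_i(\bm x,\cdot)=G_i$ for $\min\bm x>4$.
\item[$(ii)$] Let $\HH$ be any connected graph such that $\HH-v$ is not a block forest. There is a model, Markov relative to $\HH$, that satisfies Assumptions $L$ and $T$ on the complete graph with $\kappa_1=G_1$, and whose tail limit has atomless margins but is not Markov relative to $\HH-v$.
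\item[$(iii)$] There is a Markov chain $(X_1,X_2,X_3)$ that satisfies Assumption $B_1$ of CP, with regularly varying normings and absolutely continuous limits, and has no tail limit at $v=1$.
\item[$(iv)$] Theorem~\ref{thm:exist}$(iii)$ is false if only the margins of the $G_i$ are assumed absolutely continuous.
\end{enumerate}
\end{theorem}

Part $(i)$ shows that Theorem~\ref{thm:block} gives existence on no further decomposable graph, and that exponentials cannot be added to the class in Theorem~\ref{thm:exist}$(iii)$. Part $(ii)$ is the converse of Theorem~\ref{thm:markov}$(iii)$. Part $(iii)$ shows that regular variation cannot replace tameness.

\section{Examples}\label{sec:ex}
\subsection{Block graphs with canonical normings}
Let Assumption $B$ hold with $a_j(x)=\alpha_jx$ and $b_j(x)=x^{\beta_j}$, where $(\alpha_j,\beta_j)\in[0,1]\times[0,1)$ differs from $(0,0)$. Put $\alpha_{v|v}=1$ and $\beta_{v|v}=0$. By \eqref{eq:rec}, $a_j^{(v)}(t)/t\to\alpha_{j|v}=\alpha_j\alpha_{s|v}$, and $b_j^{(v)}(t)$ is asymptotic to a positive multiple of $t^{\beta_{j|v}}$, where
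\[
\beta_{j|v}=\begin{cases}
\max(\beta_{s|v},\beta_j),&\alpha_{s|v}>0,\ \alpha_j>0,\\
\beta_{s|v},&\alpha_{s|v}=0,\ \alpha_j>0,\\
\beta_j,&\alpha_{s|v}>0,\ \alpha_j=0,\\
\beta_{s|v}\beta_j,&\alpha_{s|v}=0,\ \alpha_j=0.
\end{cases}
\]
These are the recurrences that \citet{pw} found for gauge functions. Theorem~\ref{thm:block} shows that the corresponding joint weak limit exists, and identifies it.

The example in Section 4.4 of CP has a H\"usler--Reiss clique $\{1,2\}$, a Gaussian clique $\{2,3,4,5\}$ and $v=3$, and it violates their Assumption $A_2$. Here $\lambda_1=1$. The tail limit therefore exists, and is the limit of the Gaussian clique extended by $Z_1=Z_2$.

\subsection{Loss of the graph with Gaussian and H\"usler--Reiss copulas}\label{sec:vine}
In exponential margins, let $Q_N(x,n)$ be the conditional $\Phi(n)$-quantile of the second variable, given that the first equals $x$, for the Gaussian copula with correlation $\rho\in(0,1)$. Define $Q_H$ likewise for a H\"usler--Reiss copula. Both are tame. By the conditional limits of these copulas (CP, Section 4), as $x\to\infty$ we have $Q_N(x,n)=\rho^2x+cx^{1/2}\{n+o(1)\}$ with $c^2=2\rho^2(1-\rho^2)$, while $Q_H(x,n)-x$ tends to an increasing affine function of $n$. With $v=1$ and independent standard normal variables $n_2,\dots,n_5$, put
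\[
X_2=Q_N(X_1,n_2),\qquad X_3=Q_H(X_2,n_3),\qquad X_k=Q_N\Big(X_2,\frac{n_3+n_k}{\sqrt2}\Big),\quad k=4,5.
\]
This vector has exponential margins and a positive density. As $n_3$ is a function of $(X_2,X_3)$, it is Markov with cliques $\{1,2\}$, $\{2,3,4\}$ and $\{2,3,5\}$. Centring $X_2,X_3$ by $\rho^2t$ and $X_4,X_5$ by $\rho^4t$, and scaling by $t^{1/2}$, gives
\[
Z_2=Z_3=cn_2,\qquad Z_k=\rho^2Z_2+c\rho\,(n_3+n_k)/\sqrt2,\quad k=4,5.
\]
Hence $\operatorname{cov}(Z_4,Z_5\mid Z_2,Z_3)=c^2\rho^2/2>0$, and the graph is lost. The triangular normalization $((X_2-\rho^2t)/t^{1/2},\,X_3-X_2)$ retains $n_3$ and restores the conditional independence, as in Theorem~\ref{thm:markov}$(ii)$.

\begin{appendices}
\section{Proofs}\label{app:proofs}
We drop bold type in the proofs.

\subsection{Proof of Proposition \ref{prop:noise}}
For bounded continuous $g_1,\dots,g_i$, conditioning on the first $i-1$ steps gives
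\[
\EE\prod_{k\le i}g_k(\varepsilon^t_k)=\EE\Big[\prod_{k<i}g_k(\varepsilon^t_k)\int g_i\,d\kappa_i(X_{S_i},\cdot)\Big].
\]
The inner integral is bounded and tends to $\int g_i\,dG_i$ in probability, so the first claim follows by induction. The total variation distance between the law of $(\varepsilon^t_k)_{k\le i}$ and the product of the law of $(\varepsilon^t_k)_{k<i}$ with $G_i$ is at most $\EE\|\kappa_i(X_{S_i},\cdot)-G_i\|$. This gives the second claim. \qed

\subsection{Subsidiary results}
The first lemma is of a type familiar in o-minimal geometry.

\begin{lemma}\label{lem:gen}
Let $f:(0,\infty)\times\RR^m\to\RR^k$ be tame, and let $f_\infty(u)=\lim_{t\to\infty}f(t,u)\in[-\infty,\infty]^k$. There is a tame open set $\Omega$ with null complement such that, for $u\in\Omega$:
\begin{enumerate}
\item[(a)] $f(t,u')\to f_\infty(u)$ as $(t,u')\to(\infty,u)$;
\item[(b)] on some neighbourhood of $u$, $f(t,\cdot)$ is $C^1$ for all large $t$, and it converges there in $C^1$ if $f_\infty(u)$ is finite.
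\end{enumerate}
If moreover $\xi$ is absolutely continuous and $f_\infty(\xi)$ is almost surely finite, then:
\begin{enumerate}
\item[(c)] $f_\infty(\xi)$ is absolutely continuous if and only if $Df_\infty(\xi)$ has rank $k$ almost surely. For $k=1$ this is equivalent to $f_\infty(\xi)$ having no atoms.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b) we may take $k=1$. For (a) we may also take $f$ bounded, by composing with $x/(1+|x|)$. For each integer $n\ge1$, the function
\[
T_n(u)=\inf\{T>0:|f(t,u)-f_\infty(u)|\le1/n\text{ for all }t\ge T\}
\]
is finite and tame, so it is continuous a.e.\ by (O2). Property (a) holds wherever $f_\infty$ and all $T_n$ are continuous. The set where (a) fails is therefore null. It is tame, so its closure is null too.

For (b), take a cell decomposition on which $f$ is $C^1$, with $t$ as the last coordinate. Above each open cell of $\RR^m$ the top cell is $\{t>T(u)\}$ with $T$ continuous. This gives the first assertion. Now apply (a) to the partial derivatives $\partial_rf$, set to $0$ where undefined. Remove from $\Omega$ the boundaries of the sets $\{|f_\infty|<\infty\}$ and $\{\lim_t\partial_rf=\pm\infty\}$. Suppose that at a remaining point $f_\infty$ is finite and $\lim_t\partial_rf$ is infinite. Then both hold on a closed box, with uniform divergence by (a), which contradicts the mean value theorem. So $f(t,\cdot)$ and its gradient converge locally uniformly to finite limits.

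For (c), preimages of null sets under a submersion are null. Conversely, the set where the rank equals $r<k$ is tame, so it agrees with its interior up to a null set. By the constant rank theorem that interior has a null image. When $k=1$ the image is finite, since $f_\infty$ is constant on each component.
\end{proof}

By (a), a tame function with finitely many values is constant near a.e.\ point for all large $t$.

Without logarithms, the next lemma is close to the piecewise uniform asymptotics of \citet{miller}. The treatment of logarithms is in the spirit of \citet{lr}.

\begin{lemma}\label{lem:pl}
Let $f(t,u)$ be real-valued and power--logarithmic. Let $\xi$ be absolutely continuous, with $f(t,\xi)$ atomless for large $t$. Then there are tame $a(t)$ and $b(t)>0$ such that $\{f(t,\xi)-a(t)\}/b(t)$ converges almost surely to a finite, non-degenerate limit.
\end{lemma}
\begin{proof}
Call a tame function $g(t,u)$ \emph{moderate} if a.e.\ $u_0$ has a neighbourhood on which $g(t,u)=P(\theta(t),u)$ for all large $t$. Here $P$ belongs to $\mathcal P$ and $\theta$ is an arbitrary function with values in a Euclidean space.

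\emph{Step 1.} Let $g$ be moderate. We claim that a.e.\ $u_0$ has a neighbourhood on which either $g=0$ for all large $t$, or
\begin{equation}\label{eq:ratio}
1/2\le g(t,u)/g(t,u_0)\le2\quad\text{for all large }t.
\end{equation}
Apply Lemma~\ref{lem:gen} to $g$, to its sign, and to the functions $\partial_rg/g$, set to $0$ where undefined. It then suffices to show that $\lim_t\partial_rg/g$ is finite a.e. If not, there is a box on which $g=P(\theta(t),\cdot)$ is $C^1$ and non-zero for large $t$, and $\partial_rg/g$ tends uniformly to $+\infty$, say. Fix a segment $[u,u+\delta e_r]$ in the box. For every $K>0$ there is a $\theta$ such that $P(\theta,\cdot)$ is non-zero and differentiable along the segment, with logarithmic derivative at least $K$. This condition on $(K,\theta)$ defines a set in $\mathcal P$, so by (O3) there is a selection $K\mapsto\theta_K$ in $\mathcal P$. Then
\[
K\mapsto P(\theta_K,u+\delta e_r)/P(\theta_K,u)
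\]
belongs to $\mathcal P$ and is at least $e^{\delta K}$. This contradicts polynomial boundedness.

\emph{Step 2.} Every power--logarithmic function is moderate. Indeed, the coordinates are moderate, and semialgebraic functions and powers preserve the class because they belong to $\mathcal P$. If $g$ is positive and satisfies \eqref{eq:ratio}, then
\[
\log g(t,u)=\log g(t,u_0)+\log\{g(t,u)/g(t,u_0)\}.
\]
This has the required form once $g(t,u_0)$ and its logarithm are appended to $\theta(t)$, since the restriction of $\log$ to $[1/2,2]$ belongs to $\mathcal P$. In the other cases of Step 1, $\log g$ vanishes near $u_0$ by convention.

\emph{Step 3.} For $z=(u,u')$ put $D(t,z)=|f(t,u)-f(t,u')|$, which is moderate by Step 2. Let $O$ be the set of $z$ with a neighbourhood on which, for all large $t$, $D$ is positive and $\sup D\le4\inf D$. It is open and tame. Let $\xi'$ be an independent copy of $\xi$. As there are no atoms, Step 1 gives $(\xi,\xi')\in O$ almost surely.

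On each of the finitely many components of $O$, the functions $D(\cdot,z)$ all have the same order of magnitude, by connectedness. By (O1), any two such orders are comparable. Among the components of positive probability choose one of largest order, and put $b(t)=D(t,z_0)$ for a point $z_0$ in it. Then $\{f(t,\xi)-f(t,\xi')\}/b(t)$ has an almost surely finite limit, which is non-zero with positive probability. By Fubini's theorem we may take $a(t)=f(t,u')$ for a suitable fixed $u'$.
\end{proof}

Conditional independence is preserved under convergence in total variation \citep{laur24}. Our vectors need not converge in that sense, but the conditioning variables do, by a special case of the results of \citet{abp}. We include the argument.

\begin{lemma}\label{lem:ci}
Let $\varphi(t,u)\in\RR^k$ and $\psi(t,u)\in\RR^{V'}$ be tame, and let $\varepsilon$ be absolutely continuous. Suppose that $\varphi_\infty(\varepsilon)$ and $\psi_\infty(\varepsilon)$ are almost surely finite and that $\varphi_\infty(\varepsilon)$ is absolutely continuous. Let $t_n\to\infty$, and let the law of $\xi_n$ tend to that of $\varepsilon$ in total variation. If $A,B\subseteq V'$, not necessarily disjoint, satisfy
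\[
\psi_A(t_n,\xi_n)\CI\psi_B(t_n,\xi_n)\mid\varphi(t_n,\xi_n)\quad\text{for all }n,
\]
then $\psi_{\infty,A}(\varepsilon)\CI\psi_{\infty,B}(\varepsilon)\mid\varphi_\infty(\varepsilon)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gen}, $\varepsilon$ lies almost surely in an open set $O$ on which $\varphi_n=\varphi(t_n,\cdot)$ converges locally in $C^1$ and $\varphi_\infty$ has rank $k$. We first show that, for $q\in L^1(O)$, the image of $q\,du$ under $\varphi_n$ tends in total variation to its image under $\varphi_\infty$.

Taking images is a linear contraction. By approximation and a partition of unity, we may therefore assume that $q\ge0$ is continuous, with compact support in a small ball $U$. Append the same $m-k$ coordinates of $u$ to $\varphi_\infty$ and $\varphi_n$, to obtain maps $\Theta$ and $\Theta_n$ that are diffeomorphisms on $U$ for large $n$. Each point of $\Theta(U)$ eventually lies in $\Theta_n(U)$, and $\Theta_n^{-1}\to\Theta^{-1}$ there. So the image densities $(q/|\det D\Theta_n|)\circ\Theta_n^{-1}$ converge pointwise on $\Theta(U)$ to a density of the same total mass. Scheff\'e's lemma and projection prove the claim.

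For bounded continuous $g$, consider the signed measure
\[
\nu_n^g(\cdot)=\EE\big[g\{\psi(t_n,\xi_n)\};\ \varphi_n(\xi_n)\in\cdot\,\big].
\]
With an error that vanishes in total variation, we can replace $\xi_n$ by $\varepsilon$ and then, by dominated convergence, $\psi(t_n,\varepsilon)$ by $\psi_\infty(\varepsilon)$. Hence $\nu_n^g$ converges in total variation to the corresponding measure $\nu^g_\infty$. Let $d_n^g$ be its density relative to a finite measure dominating all $\nu_n^1$, $n\le\infty$. Conditional independence is equivalent to the identities $d_n^{gh}d_n^1=d_n^gd_n^h$, for all bounded continuous functions $g$ of the $A$-coordinates and $h$ of the $B$-coordinates. Each identity passes to the limit along a subsequence on which the four densities converge almost everywhere.
\end{proof}

The last two lemmas construct the joint normalization. Their statements were suggested by the theory of residue fields of o-minimal structures \citep{vdl}, but the proofs do not use it.

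\begin{lemma}\label{lem:mono}
Let $f(t,w,u)$ be real-valued and tame, with $w\in\RR^l$, $l\ge0$, and $u\in\RR^n$, $n\ge1$. There is a bounded tame function $N(t,w,y)$, strictly increasing in $y$, such that $W(w,u)=\lim_tN\{t,w,f(t,w,u)\}$ has the following property. For every $w$ and a.e.\ $(u,u')$, if $W(w,u)=W(w,u')$ then $f(t,w,u)=f(t,w,u')$ for all large $t$.
\end{lemma}
\begin{proof}
All constructions below are tame jointly in $w$, which we suppress. Write $u\preceq u'$ if $f(t,u)\le f(t,u')$ for all large $t$. By (O1) this is a tame total preorder. Breaking ties lexicographically gives a tame total order $\sqsubseteq$. Call two points equivalent if the $\sqsubseteq$-interval between them is null. By (O2) this is a tame equivalence relation, and its classes are $\sqsubseteq$-convex. Each class is null. Otherwise, of three independent points drawn from an absolutely continuous law on the class, the third would lie between the first two with probability $1/3$, whereas Fubini's theorem gives probability $0$. Let $\mathcal R$ be a tame set of representatives.

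We claim that $\dim\mathcal R\le1$. If not, $\mathcal R$ contains the image of the open unit square under a tame injection. Transfer $\sqsubseteq$ to the square, and let $p(x)$ be the area of $\{z:z\sqsubseteq x\}$. For uniform $x$, the $r$th moment of $p(x)$ is $1/(r+1)$, so $p(x)$ is uniform and $p$ is constant on no disc. The boundary of $\{(z,x):z\sqsubseteq x\}$ is tame and null, so its $x$-sections are null for all $x$ in some open disc. By dominated convergence, $p$ is continuous on that disc. Join two points of the disc with different values of $p$ by two arcs that meet only at their ends. Each intermediate value is then attained at two distinct representatives. Since $p$ is monotone, the intervals of $\RR^n$ spanned by these pairs are disjoint. They are uncountably many and each has positive measure, which is impossible.

By (O2) there is therefore a tame bijection $\gamma$ from a set $J\subseteq(0,1)$ onto $\mathcal R$. Put
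\[
N(t,y)=\operatorname{length}\{r\in J:f(t,\gamma(r))\le y\}+\frac{y}{(1+t)(1+|y|)}.
\]
This is tame, because the set consists of boundedly many intervals and points. By dominated convergence, $W(u)=\operatorname{length}\{r:\gamma(r)\preceq u\}$.

For a.e.\ pair with $u\prec u'$, the set $K(u,u')=\{z:u\prec z\preceq u'\}$ has positive measure. To see this, take independent Gaussian points $u_1,\dots,u_d$. At most one index $j$ can satisfy $u_1\prec u_j$ with no other sample point in $K(u_1,u_j)$. So the probability that $u_1\prec u_2$ and $K(u_1,u_2)$ is null is at most $1/(d-1)$, for every $d$.

A $\sqsubseteq$-convex set of positive measure meets uncountably many classes, and contains all but at most two of those. Hence the tame set $\{r:\gamma(r)\in K(u,u')\}$ is infinite, and so has positive length. Thus $W(u)<W(u')$.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $Y(t,u)\in\RR^k$ be tame. Suppose that $\varepsilon\in\RR^m$ is absolutely continuous, and that so is $Y(t,\varepsilon)$ for all large $t$. Then there is a bounded tame family of triangular maps $N_t$ such that $\lim_tN_t\{Y(t,\varepsilon)\}$ is absolutely continuous.
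\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being empty. By (O2), $k\le m$. Let $l=k-1$, and let $w_t(u)$ be the normalized version of the first $l$ coordinates of $Y(t,u)$. By Lemma~\ref{lem:gen}(c), its limit $w_\infty$ has rank $l$ at $\varepsilon$ almost surely. By Fubini's theorem there is a linear map $L:\RR^m\to\RR^{m-l}$ such that $(w_\infty,L)$ has an invertible derivative at $\varepsilon$ almost surely.

Call $u$ regular at time $t$ if $(w_t,L)$ is $C^1$ near $u$ with invertible derivative. The regular points in a fibre of $(w_t,L)$ are isolated, so by (O2) they are finite and bounded in number. Let $r_t(u)$ be the lexicographic rank of $u$ among the regular points of its fibre, with $r_t(u)=0$ if $u$ is not regular. Put
\[
\Gamma_t(u)=\Big(w_t(u),\ \frac{Lu}{(1+|Lu|^2)^{1/2}}+2r_t(u)e_1\Big)\in\RR^l\times\RR^{m-l}.
\]
This map is injective on the regular points. So there is a tame function $f(t,w,z)$ with $Y_k(t,u)=f(t,\Gamma_t(u))$ at those points. By Lemma~\ref{lem:gen}, almost surely $\varepsilon$ has a neighbourhood on which, for large $t$, all points are regular and $r_t$ is constant. There $\Gamma_t$ converges to a local diffeomorphism $\Gamma$. Hence $\Gamma(\varepsilon)$ is absolutely continuous.

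Take $N$ and $W$ from Lemma~\ref{lem:mono} for this $f$. Define the last coordinate of $N_t(y)$ as $N(t,w,y_k)$, where $w$ denotes its first $l$ coordinates. By Lemma~\ref{lem:gen}(a), $N_t\{Y(t,\varepsilon)\}$ converges almost surely to the value of $(w,z)\mapsto(w,W(w,z))$ at $\Gamma(\varepsilon)$. It remains to show that $\nabla_zW\ne0$ at $\Gamma(\varepsilon)$ almost surely.

If not, $\Gamma(\varepsilon)$ charges an open box $U$ on which $W$ does not depend on $z$. By Lemma~\ref{lem:mono} and Fubini's theorem there is a point $z'$ such that, for a.e.\ $(w,z)\in U$, we have $f(t,w,z)=f(t,w,z')$ for all large $t$. Apply Lemma~\ref{lem:gen}(a) to the indicator of this identity. It shows that, for large $t$, the identity holds on a whole neighbourhood of a.e.\ point of $U$. So with positive probability $Y_k(t,\varepsilon)=f(t,w_t(\varepsilon),z')$ for all large $t$. Then, for some large $t$, $Y(t,\varepsilon)$ charges the graph of a function of its first $l$ coordinates. This contradicts absolute continuity.
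\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
$(i)$ Let $I(t,u,u')$ be the indicator of $F_j(t,u')\le F_j(t,u)$, and put $p_j(u)=\EE\,I_\infty(u,\varepsilon)$. By Lemma~\ref{lem:gen}(a) and Fubini's theorem, for a.e.\ $u$ the convergence of $I$ is continuous at $(u,u')$ for a.e.\ $u'$. For such $u$, Proposition~\ref{prop:noise} and the extended continuous mapping theorem give
\begin{equation}\label{eq:pit}
H_{t_n,j}\{F_j(t_n,u_n)\}=\EE\,I(t_n,u_n,\varepsilon^{t_n})\to p_j(u)\qquad\text{whenever }t_n\to\infty,\ u_n\to u.
\end{equation}
A second application gives $(H_{t,j}(X_j))_j\cind(p_j(\varepsilon))_j$. Also, $p_j$ is the pointwise limit of $u\mapsto\EE\,I(t,u,\varepsilon)$. For large $t$ this function is uniform under $G$, because $F_j(t,\varepsilon)$ has no atoms. So $p_j(\varepsilon)$ is uniform.

$(ii)$ Necessity is clear. Conversely, suppose that $(X_j-a_n)/b_n$ has distribution function $K_n$ under $\PP_{t_n}$, and that $K_n$ converges weakly to a non-degenerate $K$ with quantile function $Q$. Put $y_n(u)=\{F_j(t_n,u)-a_n\}/b_n$. For $G$-a.e.\ $u$, the number $p=p_j(u)$ is a continuity point of $Q$ in $(0,1)$, and $K_n\{y_n(u)\}\to p$ by \eqref{eq:pit}. We have $K(y)<p$ for $y<Q(p)$ and $K(y)>p$ for $y>Q(p)$. Taking $y$ among the continuity points of $K$ shows that $y_n(u)\to Q\{p_j(u)\}$.

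Choose two such points $u',u''$ with $Q\{p_j(u')\}<Q\{p_j(u'')\}$, and define $a_j^{(v)}$ and $b_j^{(v)}$ as in the theorem. The tame function $b_j^{(v)}$ is eventually positive along $t_n$, and hence is positive for all large $t$. The function
\[
\psi_j(t,u)=\{F_j(t,u)-a_j^{(v)}(t)\}/b_j^{(v)}(t)
\]
is tame, so it has a limit as $t\to\infty$, which can be computed along $t_n$. For $G$-a.e.\ $u$ this limit is
\[
\frac{Q\{p_j(u)\}-Q\{p_j(u')\}}{Q\{p_j(u'')\}-Q\{p_j(u')\}},
\]
which is finite and non-degenerate under $G$. Lemma~\ref{lem:gen}(a) and Proposition~\ref{prop:noise} now give $\psi(t,\varepsilon^t)\cind\psi_\infty(\varepsilon)$, jointly in $j\in V'$. This is \eqref{eq:limit}.

$(iii)$ If the $h_i$ are power--logarithmic, then so is each $F_j$. Lemma~\ref{lem:pl} with $\xi=\varepsilon$, together with Lemma~\ref{lem:gen}(a) and Proposition~\ref{prop:noise}, verifies the condition in $(ii)$.

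For the second claim, write $X=\tilde F(t,\xi^t)$ using the second representations, and put $\Pi_i^t=\tilde\kappa_i(X_{S_i},\cdot)$. The law of $\xi_i^t$ is $\EE\,\Pi_i^t$, which converges along $t_n$. So, along a subsequence, $(\xi_i^t,\Pi_i^t)_i$ converges in distribution to some $(\xi_i,\Pi_i)_i$. For bounded continuous $g$ and $h$, the identity
\[
\EE\big[g(\xi^t_1,\dots,\xi^t_{i-1})\,h(\xi^t_i)\big]=\EE\Big[g(\xi^t_1,\dots,\xi^t_{i-1})\int h\,d\Pi^t_i\Big]
\]
passes to the limit. Thus $(\xi_1,\dots,\xi_i)$ has law $\EE[\delta_{(\xi_1,\dots,\xi_{i-1})}\otimes\Pi_i]$. Almost every section of a null set is null, so by induction $\xi=(\xi_1,\dots,\xi_N)$ is absolutely continuous. Since $\tilde F_j(t,u)$ is strictly increasing in the coordinate of $u$ indexed by $j$, the variable $\tilde F_j(t,\xi)$ has no atoms. Lemmas~\ref{lem:pl} and~\ref{lem:gen}(a), applied to $\tilde F_j$, verify the condition in $(ii)$ along the subsequence. \qed

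\subsection{Proof of Theorem \ref{thm:markov}}
By convergence of types we may take $Z=\psi_\infty(\varepsilon)$, with $\psi$ as above. There are $t_n\to\infty$ and vectors $\xi_n$, with laws tending to $G$ in total variation, such that
\begin{equation}\label{eq:ci}
F_A(t_n,\xi_n)\CI F_B(t_n,\xi_n)\mid F_S(t_n,\xi_n).
\end{equation}
If $\HH=\GG$, take $\xi_n=\varepsilon$. Indeed, $F(t,\varepsilon)$ is Markov relative to $\GG$ because the $\varepsilon_i$ are independent, its $v$-coordinate is constant, and $S\cup\{v\}$ separates $A$ from $B$. In the total variation case, $X_A\CI X_B\mid X_S$ holds under $\PP_t$ for a.e.\ $t$. We choose the $t_n$ among these values and take $\xi_n=\varepsilon^{t_n}$.

For $(i)$, apply Lemma~\ref{lem:ci} with $\varphi=\psi_S$. If $S$ is empty, independence passes directly to the weak limit.

For $(ii)$, apply Lemma~\ref{lem:tri} to $Y=F_S$, and put $\varphi(t,u)=N_t\{F_S(t,u)\}$ and $W_S=\varphi_\infty(\varepsilon)$. Joint convergence follows from Lemma~\ref{lem:gen}(a) and Proposition~\ref{prop:noise}. Since $N_t$ is injective, \eqref{eq:ci} gives the hypothesis of Lemma~\ref{lem:ci} for the sets $A\cup S$ and $B\cup S$. Hence $Z_{A\cup S}\CI Z_{B\cup S}\mid W_S$. In particular $Z_S$ is conditionally independent of itself, so it is almost surely a function of $W_S$.

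For $(iii)$, each $Z_j$ is absolutely continuous by Lemma~\ref{lem:gen}(c). So $(i)$ applies to all separating sets with at most one vertex. On a block forest these statements imply the Markov property. \qed

\subsection{Proof of Theorem \ref{thm:block}}
The limit $c_j$ exists by (O1), and Assumption $B$ excludes $c_j=-\infty$. If $c_j=\infty$, then $a_j\to\infty$ and $\sigma_j\to0$. If $c_j$ is finite, then $c_j+z\ge0$ on the open set in Assumption $B$. Hence $c_j+z>0$ there, and $b_j\to\infty$. In both cases $\mu_j\to\infty$, $\sigma_j$ is positive and bounded, and under $\pi_i(e^y,\cdot)$
\begin{equation}\label{eq:log}
\Big(\frac{\log X_j-\mu_j(y)}{\sigma_j(y)}:j\in R_i\Big)\cind\eta_{R_i},\qquad y\to\infty.
\end{equation}

We next show that
\begin{equation}\label{eq:reg}
\mu_j'\text{ is eventually positive and bounded},\qquad\mu_j''/\mu_j'\to0,\qquad\sigma_j'/\mu_j'\to0.
\end{equation}
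Positivity follows from (O1) and $\mu_j\to\infty$. By \eqref{eq:log} and monotonicity there is a constant $K$ such that, for large $y$,
\[
\PP\{\log X_j>\mu_j(y)-K\}\ge\tfrac12\PP(\log X_s>y).
\]
Assumption $A_0$ turns this into $e^{\mu_j(y)-K}\le e^y+\log2$. So the limit of $\mu_j'$ is at most $1$. The two ratios in \eqref{eq:reg} have limits by (O1). A positive limit of $\mu_j''/\mu_j'$ would make $\mu_j'$ unbounded, and a negative one would make $\mu_j$ bounded. A non-zero limit of $\sigma_j'/\mu_j'$ would make $\sigma_j$ unbounded. This proves \eqref{eq:reg}.

By induction, $\ell_j\to\infty$ and $w_j$ is positive, bounded and tame for $j\in V'$. Hence $\lambda_j(t)=\mu_j'(\ell_s)w_s/w_j\in[0,1)$ and $w_j$ converge. By \eqref{eq:log} and induction, every $X_j$ tends to infinity in $\PP_t$-probability, so Assumption $L$ holds. Proposition~\ref{prop:noise} then shows that the variables
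\[
\eta_j^t=\{\log X_j-\mu_j(\log X_s)\}/\sigma_j(\log X_s)
\]
converge jointly to the $\eta_j$, with independence between cliques.

Put $M_j^t=(\log X_j-\ell_j)/w_j$ and $M_v^t=0$. By \eqref{eq:reg} and the boundedness of $w_s$, uniformly for $z$ in compact sets,
\begin{align*}
\mu_j(\ell_s+w_sz)-\mu_j(\ell_s)&=\mu_j'(\ell_s)w_s\{z+o(1)\},\\
\sigma_j(\ell_s+w_sz)-\sigma_j(\ell_s)&=\mu_j'(\ell_s)w_s\,o(1).
\end{align*}
So, if $M_s^t$ is tight, then
\[
M_j^t=\lambda_j(t)M_s^t+\{1-\lambda_j(t)\}\eta_j^t+o_{\PP}(1).
\]
By induction $(M_j^t)_j\cind(M_j)_j$. Finally, $(X_j-e^{\ell_j})/(w_je^{\ell_j})=\{\exp(w_jM_j^t)-1\}/w_j$, which gives \eqref{eq:limit}.

Each $M_j$ is non-degenerate by induction, because $M_s$ and $\eta_j$ are independent and $\lambda_j=0$ when $s=v$. The recursion makes $(M_j)_{j\in V'}$ Markov relative to $\GG-v$, and $Z_j$ is a strictly increasing function of $M_j$. \qed

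\section{Proofs for the counterexamples}\label{app:ex}
Below, the $U_j$ are independent and uniform on $(0,1)$. We use two observations.

\emph{Margins.} Let $X_s$ be unit exponential, and let $D$ be an event determined by the parents of a new variable $X_j$, with $\PP(D)<1$. On $D$, give $X_j$ any conditional density that is at most $1$ and vanishes outside $(0,X_s)$. Its contribution $q(y)$ to the marginal density is at most $\PP(X_s>y)=e^{-y}$. Drawing $X_j$ from the density $\{e^{-y}-q(y)\}/\PP(D^c)$ on $D^c$ makes it unit exponential. So we only specify $X_j$ on $D$. The \emph{basic step} is $X_j=X_s-U_j$ on $\{X_s>1\}$. For this step $q(y)=e^{-\max(1,y)}-e^{-y-1}$, so its conditional quantile function $K(x,p)$ is tame and strictly increasing in $p$.

\emph{Random exponents.} Suppose that $\log X_j/\log t$ converges under $\PP_t$ to a law without atoms. Then $X_j$ has no non-degenerate affine limit. Indeed, outside a countable set of $p$, its quantiles satisfy $q_t(p)=t^{c(p)+o(1)}$ with $c$ strictly increasing. So
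\[
\{q_t(p_3)-q_t(p_1)\}/\{q_t(p_2)-q_t(p_1)\}\to\infty\qquad\text{for such }p_1<p_2<p_3.
\]
If there were a non-degenerate limit, with quantile function $Q$, this ratio would have a finite limit at continuity points of $Q$ with $Q(p_1)<Q(p_2)$.

\subsection{Proof of Theorem \ref{thm:sharp}$(i)$}
Some $S_i$ contains two vertices $s\ne s'$. Choose $j\in R_i$ and put
\[
X_j=X_s^{\,g(X_s-X_{s'})}+U_j\quad\text{on }\{X_s>4\},\qquad g(\delta)=\frac14+\frac1{4+|\delta|}.
\]
Generate every other vertex of each $R_k$ by a basic step from one vertex of $S_k$, with conditional independence within $R_k$. The assumptions and the stated properties of the normings hold by construction. Under $\PP_t$ with $t$ large, $t-X_s$ is bounded, and $X_s-X_{s'}$ is a non-empty signed sum $\Delta$ of independent uniform variables. Thus $\log X_j/\log t\to g(\Delta)$, which has no atoms. \qed

\subsection{Proof of Theorem \ref{thm:sharp}$(ii)$}
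Some cycle of $\HH-v$ contains non-adjacent vertices $a$ and $b$. It splits into four non-empty consecutive arcs $\{a\},I_1,\{b\},I_2$. Take a shortest path from $v$ to the cycle. After relabelling, it ends at a vertex $o\in\{a\}\cup I_1$. With independent standard normal variables $Y$ and $Y'$, put
\[
Y_a=(4Y+3Y')/5,\qquad Y_b=(4Y-3Y')/5,\qquad Y_k=Y\quad(k\in I_1).
\]
From $Y_o$, run a standard Gaussian Markov chain with correlation $1/2$ and independent innovations along the path to $v$. At all these vertices set $X_k=-\log\{1-\Phi(Y_k)\}$, and write $X_*$ for the common value on $I_1$. For $k\in I_2$ set $X_k=K\{X_*,\Phi(Y')\}$. Give the remaining vertices independent unit exponential variables. Assumption $A_0$ holds.

We check the Markov property on the cycle. If a set $S$ meets two opposite arcs, then $X_S$ determines $(Y,Y')$ and hence every variable on the cycle. Otherwise, the arcs missed by $S$ form a connected set, and $X_S$ determines the variables on the other arcs. In both cases, of two sets separated by $S$, one carries only functions of $X_S$. So the Markov property holds on the cycle. It is preserved by attaching the chain at the single vertex $o$, by adding independent vertices and by adding edges. Thus $X$ is Markov relative to $\HH$.

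Given $X_v=t$, we have $Y_k=r_ky+\xi_k$, where $y=\Phi^{-1}(1-e^{-t})$ and $\xi$ is a Gaussian vector whose law does not depend on $t$. All $r_k=\operatorname{corr}(Y_k,Y_v)$ are positive, since $\operatorname{corr}(Y_a,Y_b)=7/25$. Given the path variables other than $Y_o$, the pair $(Y,Y')$ has a non-singular law. Writing $\xi$ in terms of independent normal variables therefore gives a representation with $\kappa_1=G_1$ that satisfies Assumption $T$.

Since $-\log\{1-\Phi(x)\}=x^2/2+O(\log x)$, we get $(X_k-r_k^2t)/t^{1/2}\to\sqrt2\,r_k\xi_k$. The variables on $I_2$ differ from $X_*$ by at most $1$ when $X_*>1$, so they have the same limit as $X_*$. The tail limit therefore exists and has atomless margins. Given all its coordinates other than $a$ and $b$, the sum $\xi_a+\xi_b$ is determined while $\xi_a$ is not. So $Z_a$ and $Z_b$ are conditionally dependent, although $a$ and $b$ are not adjacent. \qed

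\subsection{Proof of Theorem \ref{thm:sharp}$(iii)$}
We use inverted max-stable laws, whose conditional limits are due to \citet{pt}. Let $h$ be a probability density on $(1/3,2/3)$, symmetric about $1/2$, with $h(1/3+\delta)=\mathcal L(\delta)$ for $0<\delta\le1/6$. Here $\mathcal L$ is slowly varying at $0$ and lies between two positive constants. Consider the joint survivor function $e^{-\Lambda(x,y)}$, where
\[
\Lambda(x,y)=2\int\max\{wx,(1-w)y\}\,h(w)\,dw .
\]
It is symmetric and has unit exponential margins. Its conditional survivor function is $\partial_x\Lambda(x,y)\,e^{x-\Lambda(x,y)}$, which equals $1$ for $y\le x/2$. As $\delta\downarrow0$, integration gives $\Lambda(1,1/2+\delta)-1\sim8\delta^2\mathcal L(\delta)/27$ and $\partial_x\Lambda(1,1/2+\delta)\to1$. So, in both directions, the normings
\[
a(x)=x/2,\qquad b(x)=[27x/\{8\mathcal L(x^{-1/2})\}]^{1/2}
\]
give the limit distribution function $1-e^{-z^2}$, $z>0$.

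Take $\mathcal L$ constant for the pair $(X_1,X_2)$, and proportional to $2+\sin\log\log(1/\delta)$ for the pair $(X_2,X_3)$. By Proposition~\ref{prop:noise} and regular variation, under $\PP_t$,
\[
t^{-1/2}\big(X_2-t/2,\ X_3-t/4\big)=\big(c\,\varepsilon_1^t,\ c\,\varepsilon_1^t/2+c(t)\,\varepsilon_2^t\big)+o_{\PP}(1).
\]
Here $c>0$, the pair $(\varepsilon^t_1,\varepsilon^t_2)$ converges to independent variables with the above law, and $c(t)$ has two distinct positive limit points. The two subsequential limits have different correlation coefficients. If a tail limit existed, convergence of types would make both of them componentwise increasing affine images of it, and their correlations would agree. \qed

\subsection{Proof of Theorem \ref{thm:sharp}$(iv)$}
Take cliques $\{v,1,2\}$ and $\{1,2,3\}$, and put
\begin{align*}
X_1&=X_v-X_v^{1/2}U_1&&\text{on }\{X_v>1\},\\
X_2&=X_1-X_1^{(1+U_2)/5}&&\text{on }\{X_1>e^5\},\\
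X_3&=|X_1-X_2|+U_3&&\text{on }\{|X_1-X_2|+1<X_1\}.
\end{align*}
Assumption $L$ holds with semialgebraic normings. In the first clique they are $x$ and $x^{1/2}$, with limit $(-U_1,-U_1)$. In the second they are $|x_1-x_2|$ and $1$, with limit $U_3$. All of Assumption $T$ holds except the joint absolute continuity of $G_1$. But $\log X_3/\log t\to(1+U_2)/5$, so there is no tail limit. \qed
\end{appendices}

\begin{thebibliography}{99}
\bibitem[Aleksandrova et al.(1999)]{abp} Aleksandrova, D. E., Bogachev, V. I. and Pilipenko, A. Yu. (1999). On the convergence of induced measures in variation. \emph{Sb. Math.} 190, 1229--1245.
\bibitem[Asenova and Segers(2023)]{as} Asenova, S. and Segers, J. (2023). Extremes of Markov random fields on block graphs: max-stable limits and structured H\"usler--Reiss distributions. \emph{Extremes} 26. arXiv:2112.04847.
\bibitem[Casey and Papastathopoulos(2023)]{cp} Casey, A. and Papastathopoulos, I. (2023). Decomposable tail graphical models. arXiv:2302.05182.
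\bibitem[Dawid and Lauritzen(1993)]{dl} Dawid, A. P. and Lauritzen, S. L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. \emph{Ann. Statist.} 21, 1272--1317.
\bibitem[van den Dries(1998)]{vdd} van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
\bibitem[van den Dries and Lewenberg(1995)]{vdl} van den Dries, L. and Lewenberg, A. H. (1995). $T$-convexity and tame extensions. \emph{J. Symbolic Logic} 60, 74--102.
\bibitem[Engelke and Hitz(2020)]{eh} Engelke, S. and Hitz, A. S. (2020). Graphical models for extremes. \emph{J. R. Stat. Soc. B} 82, 871--932.
\bibitem[Farrell et al.(2024)]{fel} Farrell, A., Eastoe, E. F. and Lee, C. (2024). Conditional extremes with graphical models. arXiv:2411.17013.
\bibitem[Heffernan and Resnick(2007)]{hr} Heffernan, J. E. and Resnick, S. I. (2007). Limit laws for random vectors with an extreme component. \emph{Ann. Appl. Probab.} 17, 537--571.
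\bibitem[Heffernan and Tawn(2004)]{ht} Heffernan, J. E. and Tawn, J. A. (2004). A conditional approach for multivariate extreme values. \emph{J. R. Stat. Soc. B} 66, 497--546.
\bibitem[Kallenberg(2002)]{kall} Kallenberg, O. (2002). \emph{Foundations of Modern Probability}, 2nd edn. Springer.
\bibitem[Lauritzen(1996)]{laur} Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford University Press.
\bibitem[Lauritzen(2024)]{laur24} Lauritzen, S. L. (2024). Total variation convergence preserves conditional independence. arXiv:2401.06177.
\bibitem[Lion and Rolin(1997)]{lr} Lion, J.-M. and Rolin, J.-P. (1997). Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. \emph{Ann. Inst. Fourier} 47, 859--884.
\bibitem[Miller(1994)]{miller} Miller, C. (1994). Expansions of the real field with power functions. \emph{Ann. Pure Appl. Logic} 68, 79--94.
\bibitem[Papastathopoulos et al.(2024)]{pct} Papastathopoulos, I., Casey, A. and Tawn, J. A. (2024). Hidden tail chains and recurrence equations for dependence parameters associated with extremes of stationary higher-order Markov chains. \emph{Adv. Appl. Probab.} arXiv:1903.04059.
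\bibitem[Papastathopoulos et al.(2017)]{pstb} Papastathopoulos, I., Strokorb, K., Tawn, J. A. and Butler, A. (2017). Extreme events of Markov chains. \emph{Adv. Appl. Probab.} 49, 134--161.
\bibitem[Papastathopoulos and Tawn(2016)]{pt} Papastathopoulos, I. and Tawn, J. A. (2016). Conditioned limit laws for inverted max-stable processes. \emph{J. Multivariate Anal.} 150, 214--228.
\bibitem[Papastathopoulos and Wadsworth(2026)]{pw} Papastathopoulos, I. and Wadsworth, J. L. (2026). Geometric extremal graphical models and coefficients of extremal dependence on block graphs. arXiv:2601.00239.
\bibitem[Segers(2020)]{segers} Segers, J. (2020). One- versus multi-component regular variation and extremes of Markov trees. \emph{Adv. Appl. Probab.} 52, 855--878.
\bibitem[Smith(1992)]{smith} Smith, R. L. (1992). The extremal index for a Markov chain. \emph{J. Appl. Probab.} 29, 37--45.
\bibitem[Speissegger(1999)]{speiss} Speissegger, P. (1999). The Pfaffian closure of an o-minimal structure. \emph{J. Reine Angew. Math.} 508, 189--211.
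\bibitem[Wilkie(1996)]{wilkie} Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9, 1051--1094.
\end{thebibliography}
\end{document}
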